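\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hof}
\DeclareMathOperator{\conn}{Conn}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\GS}{G\mbox{-}\mathcal{S}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}

\begin{document}
\begin{center}\LARGE{Equivariant functors with zero derivative:\\ a counterexample and a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
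\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. The main theorem of Dotto's equivariant calculus of functors asserts that a suitable $G$-analytic functor with vanishing derivatives inverts highly connected split surjections. We show that it is false as stated: for every non-trivial finite group, a localization of the norm satisfies the hypotheses and not the conclusion. We then prove a necessary and sufficient condition for the conclusion. The condition sharpens the additivity hypothesis and, for targets with disconnected fixed points, asks for the derivative to vanish at every point. The proof is a descending induction on the dimension of a cube, and it treats all subgroups at once. The map need not split, and the functor is not assumed to preserve connectivity.
\end{quote}

\section*{Introduction}

Goodwillie proved in \cite[5.3, 5.4]{calcII} that an analytic functor whose derivatives vanish inverts all sufficiently connected maps. This principle underlies the comparison of relative algebraic $K$-theory with topological cyclic homology \cite{McCarthy}. With a view to Real algebraic $K$-theory, Dotto set up in \cite{Dotto} a version of the theory for a finite group $G$. It concerns enriched homotopy functors $F\colon\GS_\ast\to\Sp^\Sigma_G$ from finite pointed simplicial $G$-sets to $G$-spectra. The differential $D_BF$ at an object $B$ is formed by stabilizing with respect to the regular representation, and analyticity is measured by an integer valued function $\rho$ on the subgroups of $G$.

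Call a $G$-map $f$ \emph{$(\rho+1)$-connected} if $f^H$ is $(\rho(H)+1)$-connected for every $H\leq G$. The main result of that theory is the following statement \cite[\S2.3, Theorem B]{Dotto}, whose terms we recall in \S\ref{secfunctors}.

\begin{quote}
$(\ast)$ Suppose that
\begin{enumerate}[label=\arabic*),nosep]
\item $F$ is $G$-$\rho$-analytic,
\item the reduced functor $\widetilde F_\ast$ preserves connectivity above $\rho+1$,
\item $F$ is relatively additive,
\item $D_BF(B\vee S^0)\simeq\ast$ for every $B$.
\end{enumerate}
Then $F(f)$ is an equivalence for every split-surjective $(\rho+1)$-connected map $f\colon X\to B$.
\end{quote}

Our aim is a simpler proof of this result. It cannot be proved exactly as stated, because it is false. Let $\EP$ be a pointed $G$-CW-complex with $G$-fixed points $S^0$ and with contractible $H$-fixed points for $H\neq G$. The following is proved in \S\ref{secnorm}, independently of Section \ref{seccalc}.

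\begin{thmA}
Let $G$ be a non-trivial finite group. The functor
\[N(X)=\Sigma^\infty_G\Big(\EP\wedge\bigwedge_{g\in G}|X|\Big)\]
satisfies the four hypotheses of $(\ast)$ for every $\rho$, and $D_BN(X)\simeq\ast$ for all $B$ and $X$. However, $N(S^k)\to N(\ast)$ is not an equivalence for any $k\geq0$.
\end{thmA}

The hypothesis which is too weak is the third. It concerns the canonical map from the value of the functor on a wedge indexed by a finite $G$-set to the corresponding indexed product. On a $j$-fold suspension, relative additivity says that the connectivity of this map minus $j$ is \emph{bounded below}. We call $F$ \emph{strongly additive} if this difference \emph{tends to infinity} (Definition \ref{defstrong}). There is also a minor problem with the fourth hypothesis, which sees $B$ only near its base point (Example \ref{exbase}). This problem disappears if $B$ is \emph{$G$-connected}, meaning that every $B^H$ is connected. The corrected theorem is proved in \S\ref{secproof}.

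\begin{thmB}
For a $G$-$\rho$-analytic homotopy functor $F\colon\GS_\ast\to\Sp^\Sigma_G$, the following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $B$, the functor $F$ is strongly additive at $B$, and $D_BF(B\amalg G/K)\simeq\ast$ for every subgroup $K$ and every $G$-map $G/K\to B$.
\item For every $B$, it sends all $(\rho+1)$-connected maps $X\to B$ to equivalences.
\item For every $B$, it sends all split-surjective $(\rho+1)$-connected maps $X\to B$ to equivalences.
\end{enumerate}
The same is true if $B$ ranges only over the $G$-connected objects, and then the condition on $D_BF$ in \emph{(a)} may be replaced by $D_BF(B\vee S^0)\simeq\ast$.
\end{thmB}

Condition (c) is the conclusion of $(\ast)$. Theorem B therefore covers every case in which $(\ast)$ is true, and the hypotheses of any other repair of $(\ast)$ must imply (a). The last sentence of the theorem applies to the maps $X\to\ast$, which are the ones of interest in \cite{Dotto}. Without changing the original hypotheses, we obtain the following.

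\begin{corC}
If $F$ satisfies hypotheses \emph{1)}, \emph{3)} and \emph{4)} of $(\ast)$, it sends every $(\rho+1)$-connected map with $G$-connected target to an equivalence of underlying spectra.
\end{corC}

The argument of \cite{Dotto} is an induction over the subgroups of $G$. Each step contains an induction on the constants of analyticity, which in turn rests on an estimate for the map from a functor to its $G$-differential. We use none of these. We measure the connectivity of a $G$-map by a single integer and suspend only by trivial representations. If the resulting na\"ive differential vanishes, a connectivity estimate for $(n+1)$-cubes gives an estimate for $n$-cubes which is better by one. Descending from large cubes to $1$-cubes proves (b). Representation spheres enter only afterwards, when we identify the na\"ive differential with $D_BF$.

Several ingredients come from earlier work. Enlarging a cube by repeating an initial map is Goodwillie's idea \cite[\S5]{calcII}, also used in \cite{Dotto}, and Proposition \ref{descent} is a streamlined form of his argument. Raskin \cite[2.6.1]{Raskin} gives another short form, for functors on stable categories which preserve sifted colimits, a hypothesis not available here. The principle that excision and a Wirthm\"uller isomorphism together give genuine linearity goes back to Shimakawa \cite{Shima} and Blumberg \cite{Blumberg}, and is developed in \cite{DottoMoi} and \cite{HL}. The cell inductions and the connectivity count in \S\ref{seccompare} are adapted from \cite[2.1.4, 2.2.5, 2.3.5]{Dotto}. We prove all of these in full, and quote only definitions from \cite{Dotto}. The fixed point calculation behind Theorem A is the familiar diagonal formula for the norm \cite[\S2.5.4]{HHR}, and the Goodwillie tower of the norm is studied in \cite{Konovalov}. We know of no earlier record of the failure of $(\ast)$. The theorems of \cite{Dotto} on Real $K$-theory are not deduced from $(\ast)$, and we do not discuss them.

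\tableofcontents

\section{Preliminaries on equivariant functors}

\subsection{Conventions about $G$-spectra and cubes}

Throughout, $G$ is a finite group. We denote its regular representation by $V$, reserving $\rho$ for the analyticity function. As in \cite{Dotto}, our functors take values in the category $\Sp^\Sigma_G$ of symmetric $G$-spectra, and an \emph{equivalence} is a map which induces isomorphisms on $\pi^H_\ast$ for all $H\leq G$. These groups depend only on the underlying $G$-prespectrum, and all our constructions are levelwise. We may therefore argue in the usual genuine stable homotopy theory of \cite{LMS}. There, homotopy cartesian and homotopy cocartesian cubes coincide, and sequential homotopy colimits commute with homotopy groups and with finite homotopy limits.

A $G$-spectrum $E$ is \emph{$a$-connective at $H$} if $\pi^H_dE=0$ for $d<a$. It is \emph{$a$-connective} if this holds at every $H$. We allow $a=\infty$. A map is \emph{$a$-connected at $H$} if its homotopy fiber is $a$-connective at $H$. We use the following standard facts; see \cite[I.6, II.6, II.9]{LMS}.

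\begin{enumerate}[label=(S\arabic*)]
\item The unit $E\to\Omega^V(E\wedge S^V)$ is an equivalence.
\item For every finite $G$-set $J$, the Wirthm\"uller map $\bigvee_JE\to\prod_JE$ is an equivalence. The group $\pi^H_d\prod_JE$ is the product of the groups $\pi_d^KE$, with one factor for each $H$-orbit $H/K$ of $J$.
\item If $E$ is $a(K)$-connective at each $K\leq H$, then $\Omega^{mV}E$ is $\min_{K\leq H}\big(a(K)-m|G/K|\big)$-connective at $H$. Indeed, the $H$-cells $H/K\times D^i$ of $S^{mV}$ have $i\leq m|G/K|$.
\item For a pointed $G$-CW-complex $Y$, the groups $\pi^H_\ast\Sigma^\infty_G(\EP\wedge Y)$ vanish for $H\neq G$. For $H=G$ they are the stable homotopy groups $\pi^s_\ast(Y^G)$.
\end{enumerate}

Weak equivalences and homotopy pushouts of simplicial $G$-sets are detected on all fixed points. We write $\conn f^H$ for the connectivity of $f^H$. Homotopy cobase change does not decrease connectivity, and a retraction of a $k$-connected map is $(k+1)$-connected.

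An $n$-cube $\chi$ is a diagram indexed by the subsets of $\{1,\dots,n\}$, and its \emph{initial maps} are the maps $e_i\colon\chi_\emptyset\to\chi_{\{i\}}$. It is \emph{strongly cocartesian} if its two-dimensional faces are homotopy pushouts, or equivalently if it is obtained from its initial maps by iterated homotopy pushouts. Every map is a strongly cocartesian $1$-cube.

\subsection{Differentials, analyticity and additivity}\label{secfunctors}

Let $\GS_\ast$ be the category of finite pointed simplicial $G$-sets. For $B$ in $\GS_\ast$, the objects of $\GS_B$ are the finite simplicial $G$-sets $X$ equipped with a $G$-map $p\colon X\to B$ and a $G$-section $s$ of $p$. For instance, a $G$-map $G/K\to B$ makes $B\amalg G/K$ an object of $\GS_B$, and the base point $G/G\to B$ gives $B\vee S^0$. These categories are enriched in $G$-spaces, with $G$ acting by conjugation on the spaces of non-equivariant maps.

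A \emph{homotopy functor} $F\colon\GS_\ast\to\Sp^\Sigma_G$ in the sense of \cite[1.2.1]{Dotto} starts from an enriched functor from finite pointed simplicial sets to $\Sp^\Sigma_G$. This is evaluated on objects with an action of a subgroup $H$ by taking the diagonal action, and it is required to send weak $H$-equivalences to equivalences of $H$-spectra. For Theorem B we only need that $F$ is enriched and preserves equivalences. We put
\[\widetilde F_B(X)=\hofib\big(F(p)\colon F(X)\to F(B)\big)\qquad\text{for $X$ in }\GS_B.\]

For $Z$ in $\GS_\ast$, let $X\wedge_BZ$ be the fiberwise smash product of $X$ and $Z\times B$. An enriched functor $\Phi$ on $\GS_B$ with $\Phi(B)\simeq\ast$ has natural maps
\[\alpha\colon\Phi(X)\wedge|Z|\longrightarrow\Phi(X\wedge_BZ),\qquad\qquad\omega\colon\Phi(X\wedge_BJ_+)\longrightarrow\prod_J\Phi(X),\]
where $J$ is a finite $G$-set. The assembly map $\alpha$ comes from the $Z$-indexed family of maps $X\to X\wedge_BZ$, whose member at the base point factors through $B$. The map $\omega$ comes from the projections onto the wedge summands. For $Z=J_+$, the composite $\omega\alpha$ is the Wirthm\"uller map. Let $S^{mV}$ be the smash product of simplicial circles indexed by $m$ copies of $G$. The adjoints of the assembly maps define the \emph{$G$-differentials}
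\[D\Phi(X)=\hocolim_m\Omega^{mV}\Phi(X\wedge_BS^{mV}),\qquad\qquad D_BF=D\widetilde F_B.\]

The following collects \cite[2.2.1, 2.2.6, 2.2.10, 2.3.1]{Dotto}. All functions are integer valued, conjugation invariant functions on the subgroups of $G$.

\begin{defn}\label{defhyp}
Let $F$ be a homotopy functor.
\begin{enumerate}[label=\roman*)]
\item $F$ satisfies the \emph{cubical estimates for $\rho$} if there is a function $q$ with the following property. For every $n\geq2$ and every strongly cocartesian $n$-cube $\chi$ with $(\rho+1)$-connected initial maps, the total homotopy fiber of $F(\chi)$ is $\nu(H)$-connective at each $H$, where
\begin{equation}\label{cubical}
\nu(H)=\sum_{i=1}^n\min_{K\leq H}\Big(\conn e_i^K-\rho(K)+\frac{q(K)}{n}\Big).
\end{equation}
\item $F$ is \emph{relatively additive} if for every $B$ there are functions $v_B$ and $\kappa_B$ with the following property. For every $J$ and every $X$ in $\GS_B$ with $\kappa_B$-connected projection $p$, the map $\omega\colon\widetilde F_B(X\wedge_BJ_+)\to\prod_J\widetilde F_B(X)$ is $\vartheta(H)$-connected at each $H$, where
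\begin{equation}\label{additive}
\vartheta(H)=\min\big\{2\conn p^H,\ \min_{K\lneqq H}\conn p^K\big\}-v_B(H).
\end{equation}
\item $F$ is \emph{$G$-$\rho$-analytic} if it satisfies the cubical estimates for $\rho$, and the condition in ii) holds for $B=\ast$ with $\kappa_\ast=\rho+1$.
\item $\widetilde F_\ast$ \emph{preserves connectivity above $\kappa$} if there is a function $\lambda$ such that $\pi^H_d\widetilde F_\ast(X)=0$ for $d\leq\min_{K\leq H}\conn p^K+\lambda(H)$, whenever $p\colon X\to\ast$ is $\kappa$-connected.
\end{enumerate}
\end{defn}

In \cite{Dotto}, condition ii) is phrased for a map of spectra over $F(B)$ which induces $\omega$ on the homotopy fibers over $F(B)$. The two maps have the same connectivity.

\begin{defn}\label{defstrong}
The functor $F$ is \emph{strongly additive at $B$} if for every $X$ in $\GS_B$ and every finite $G$-set $J$ there are numbers $a_j\to\infty$ such that the homotopy fiber of
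\[\omega\colon\widetilde F_B\big((X\wedge_BS^j)\wedge_BJ_+\big)\longrightarrow\prod_J\widetilde F_B(X\wedge_BS^j)\]
is $(j+a_j)$-connective. Here $G$ acts trivially on $S^j$.
\end{defn}

The projection of $X\wedge_BS^j$ is $j$-connected on all fixed points. Thus \eqref{additive} gives a sequence $a_j$ which is eventually constant. It would give strong additivity if the second entry of the minimum carried a factor $2$, like the first.

\section{Functors with zero derivative}\label{seccalc}

In this section $F$ is a homotopy functor which satisfies the cubical estimates for $\rho$. No other part of analyticity is used. For a cube $\chi$ in $\GS_\ast$ we write $T(\chi)$ for the total homotopy fiber of $F(\chi)$, so that $T(f)=\hofib F(f)$ for a map $f$. We let $\mathcal B$ denote either the class of all objects of $\GS_\ast$ or the class of the $G$-connected ones.

\subsection{The na\"ive differential and descent on cubes}

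Given $f\colon A\to B$ in $\GS_\ast$, let $Cf$ be its reduced mapping cylinder, and let $Qf$ be the pushout square
\[\xymatrix{A\ar[r]^-f\ar[d]&B\ar[d]\\ Cf\ar[r]&\Sigma_BA}\]
The identity of $B$ and the weak equivalence $Cf\to B$ define a map $Sf\colon\Sigma_BA\to B$. It is a retraction of the right vertical map, which is a homotopy cobase change of $A\to Cf\simeq B$. Hence
\begin{equation}\label{susp}
\conn(Sf)^H\geq\conn f^H+1.
\end{equation}
Since $Cf\to\Sigma_BA\to B$ is a weak equivalence, $T(Cf\to\Sigma_BA)$ is naturally equivalent to $\Omega T(Sf)$. Taking horizontal fibers in $F(Qf)$ therefore gives a fiber sequence, natural in $f$,
\begin{equation}\label{fiberseq}
T(Qf)\longrightarrow T(f)\longrightarrow\Omega T(Sf).
\end{equation}

\begin{defn}
Let $L(f)=\hocolim_j\Omega^jT(S^jf)$. The \emph{na\"ive differential} of $F$ at $B$ is the functor on $\GS_B$ given by $L_B(X)=L(p)$.
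\end{defn}

The map $Sf$ always has a section, and $L(f)\simeq\Omega L(Sf)$. So if $L_B\simeq\ast$, then $L(f)\simeq\ast$ for every map $f$ with target $B$, split or not.

We regard an $n$-cube $\chi$ as an $(n-1)$-cube of maps $f_U\colon\chi_U\to\chi_{U\cup\{n\}}$, for $U\subset\{1,\dots,n-1\}$. Applying $Q$ and $S$ to each $f_U$ gives an $(n+1)$-cube $Q\chi$ and an $n$-cube $S\chi$. Define the \emph{weight} of a map and of a cube by
\[w(e)=\min_{H\leq G}\big(\conn e^H-\rho(H)\big),\qquad\qquad w(\chi)=w(e_1)+\dots+w(e_n).\]
Call a cube \emph{admissible} if it is strongly cocartesian, its initial maps have weight at least $1$, and all its vertices except possibly the initial one lie in $\mathcal B$.

\begin{lemma}\label{cubes}
If $\chi$ is admissible, then $Q\chi$ and $S\chi$ are admissible, and both have weight at least $w(\chi)+1$.
\end{lemma}

\begin{proof}
Replacing $\chi$ by an equivalent cube, we may assume that the maps $e_i\colon A\to X_i$ are injective and that $\chi_U$ is the union along $A$ of the $X_i$ with $i\in U$. For $U\subset\{1,\dots,n-1\}$, the functor $-\cup_A\chi_U$ preserves weak equivalences and homotopy pushouts, and it takes $e_n$ to $f_U$. Up to natural weak equivalence it thus takes $Qe_n$ to $Qf_U$ and $Se_n$ to $Sf_U$.

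It follows that $Q\chi$ is strongly cocartesian, with initial maps equivalent to $e_1,\dots,e_n,e_n$. Likewise $S\chi$ is strongly cocartesian, with initial maps $Se_n$ and the cobase changes of $e_1,\dots,e_{n-1}$ along $A\to\Sigma_{X_n}A$. The claims about weights follow from $w(e_n)\geq1$ and \eqref{susp}. Finally, if the target of a pointed map $f\colon A\to B$ is $G$-connected, so are $Cf$ and $\Sigma_BA$.
\end{proof}

\begin{prop}\label{descent}
If $L_B\simeq\ast$ for every $B$ in $\mathcal B$, then $F$ sends every $(\rho+1)$-connected map with target in $\mathcal B$ to an equivalence.
\end{prop}

\begin{proof}
For $n\geq1$ and an integer $c$, consider the statement
\begin{quote}
$\mathcal A_n(c)$: for every admissible $n$-cube $\chi$, the spectrum $T(\chi)$ is $(w(\chi)+c)$-connective.
\end{quote}
We claim that $\mathcal A_{n+1}(c)$ implies $\mathcal A_n(c+1)$. Let $\chi$ be an admissible $n$-cube. Taking total fibers over $U$ of the sequences which define $L(f_U)$, we obtain a sequence
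\[T(\chi)\longrightarrow\Omega T(S\chi)\longrightarrow\Omega^2T(S^2\chi)\longrightarrow\cdots\]
Its homotopy colimit is the total fiber of the cube $U\mapsto L(f_U)$, and so it is contractible. By \eqref{fiberseq}, the map out of $\Omega^jT(S^j\chi)$ has fiber $\Omega^jT(QS^j\chi)$. By Lemma \ref{cubes}, the $(n+1)$-cube $QS^j\chi$ is admissible of weight at least $w(\chi)+j+1$. This fiber is therefore $(w(\chi)+c+1)$-connective, by $\mathcal A_{n+1}(c)$. For $d<w(\chi)+c+1$, all the maps in the sequence are then injective on $\pi_d^H$. As the colimit is zero, $\pi^H_dT(\chi)=0$. This proves the claim.

Let $q_0$ be the minimum of the function $q$. The number \eqref{cubical} is at least $w(\chi)+q_0$, so $\mathcal A_n(q_0)$ holds for all $n\geq2$. By the claim, $\mathcal A_1(q_0+n-1)$ holds for all $n\geq2$. Hence $T(f)\simeq\ast$ for every admissible $1$-cube $f$.
\end{proof}

\subsection{Comparison with the $G$-differential}\label{seccompare}

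We say that a functor $\Lambda\colon\GS_B\to\Sp^\Sigma_G$ is \emph{linear} if it preserves equivalences, satisfies $\Lambda(B)\simeq\ast$, and sends homotopy pushouts to homotopy pullbacks.

\begin{lemma}\label{cells}
If $\Lambda$ is linear and $\Lambda(B\amalg G/K)\simeq\ast$ for all $K\leq G$ and all $G$-maps $G/K\to B$, then $\Lambda\simeq\ast$. If $B$ is $G$-connected, it suffices to consider the constant maps to the base point.
\end{lemma}

\begin{proof}
An object $X\neq B$ is the pushout in $\GS_B$ of a diagram
\[X'\longleftarrow B\amalg(G/K\times\partial\Delta^n)\longrightarrow B\amalg(G/K\times\Delta^n),\]
where $X'$ is obtained by removing an orbit of non-degenerate simplices of the largest dimension $n$ which occurs outside $B$. By induction on $n$ and on the number of such orbits, $\Lambda$ vanishes on the first two terms. The third term is weakly equivalent to $B\amalg G/K$. Hence $\Lambda(X)\simeq\ast$.

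An edge of $B^K$ defines an object $B\amalg(G/K\times\Delta^1)$ which is weakly equivalent to both of its ends. So up to equivalence $\Lambda(B\amalg G/K)$ depends only on the component of $B^K$ selected by $G/K\to B$.
\end{proof}

For $X$ in $\GS_B$, the square $Qp$ lies in $\GS_B$, and $L_B$ is Goodwillie's linearization of $\widetilde F_B$. It is built by enriched constructions, so it has maps $\alpha$ and $\omega$, compatible with the natural map $\widetilde F_B\to L_B$. Collapsing the cylinder on $s(B)$ gives an enriched natural weak equivalence $\Sigma_BX\to X\wedge_BS^1$. It identifies the $j$-th term of the sequence defining $L_B(X)$ with $\Omega^j\widetilde F_B(X\wedge_BS^j)$.

\begin{lemma}\label{linear}
The functor $L_B$ is linear, and $D_BF\to DL_B$ is an equivalence.
\end{lemma}

\begin{proof}
Put $C=\max_K(2\rho(K)-q(K))$. Let $\chi$ be a homotopy pushout square whose initial maps are $(\rho+1)$-connected, and also $k$-connected on $K$-fixed points for all $K\leq H$. By \eqref{cubical}, the spectrum $T(\chi)$ is $(2k-C)$-connective at $H$. We use this twice.

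Clearly $L_B$ preserves equivalences and $L_B(B)\simeq\ast$. Let $\chi$ be a homotopy pushout square in $\GS_B$. The vertices of $\chi\wedge_BS^j$ have $j$-connected projections, so its initial maps are $(j-1)$-connected. For large $j$, the spectrum $\Omega^jT(\chi\wedge_BS^j)$ is therefore $(j-2-C)$-connective. The total fiber of $L_B(\chi)$ is the homotopy colimit of these spectra, and so it is contractible.

Now let $Y=X\wedge_BS^{mV}$ with $m$ large. Its projection $p$ is $m|G/H|$-connected on $K$-fixed points whenever $K\leq H$. The successive maps in the sequence defining $L_B(Y)$ have fibers $\Omega^jT(QS^jp)$, and these are $\big(2(m|G/H|+j)-C-j\big)$-connective at $H$. Hence the fiber of $\widetilde F_B(Y)\to L_B(Y)$ is $(2m|G/H|-C)$-connective at each $H$. By (S3) it is $(m-C)$-connective after applying $\Omega^{mV}$. Passing to the colimit over $m$ finishes the proof.
\end{proof}

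\begin{prop}\label{compare}
If $F$ is strongly additive at $B$, then $\alpha\colon L_B(X)\wedge|Z|\to L_B(X\wedge_BZ)$ is an equivalence for all $X$ and $Z$, and $D_BF\simeq L_B$.
\end{prop}

\begin{proof}
The fiber of $\omega\colon L_B(X\wedge_BJ_+)\to\prod_JL_B(X)$ is a homotopy colimit of $a_j$-connective spectra with $a_j\to\infty$, so $\omega$ is an equivalence. By (S2), the map $\alpha$ is an equivalence for $Z=J_+$. For fixed $X$, the cofiber of $\alpha$ is a linear functor of $Z$ by Lemma \ref{linear}. It vanishes by Lemma \ref{cells}, applied over the point.

It now follows from (S1) that all the maps in the sequence defining $DL_B(X)$ are equivalences. Thus $L_B\simeq DL_B\simeq D_BF$, by Lemma \ref{linear}.
\end{proof}

\subsection{The derivative criterion}\label{secproof}

\begin{proof}[Proof of Theorem B]
Let $B$ range over $\mathcal B$, and assume (a). By Proposition \ref{compare}, the functor $L_B$ vanishes on every $B\amalg G/K$. In the $G$-connected case, where we assume only that $D_BF(B\vee S^0)\simeq\ast$, the same proposition gives
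\[L_B(B\vee G/K_+)\simeq L_B(B\vee S^0)\wedge G/K_+\simeq\ast.\]
In either case $L_B\simeq\ast$ by Lemmas \ref{cells} and \ref{linear}, and Proposition \ref{descent} gives (b). Clearly (b) implies (c).

If (c) holds, then $\widetilde F_B(Y)\simeq\ast$ whenever the projection of $Y$ is $(\rho+1)$-connected. For large $j$ and $m$, this applies to $X\wedge_BS^j$, to $(X\wedge_BS^j)\wedge_BJ_+$ and to $X\wedge_BS^{mV}$. Hence $F$ is strongly additive at $B$ and $D_BF\simeq\ast$, which gives (a).
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $F'=\prod_GF$. By (S2), for any $G$-spectrum $E$ the groups $\pi_\ast^H\prod_GE$ are products of copies of the underlying homotopy groups of $E$. The number \eqref{cubical} is largest at $H=1$, so $F'$ satisfies the cubical estimates. At $H=1$ the number \eqref{additive} is $2\conn p-v_B(1)$, so $F'$ is strongly additive at every $B$. Moreover $D_BF'(B\vee S^0)\simeq\prod_GD_BF(B\vee S^0)\simeq\ast$. By the $G$-connected case of the preceding proof, $F'(f)$ is an equivalence. This says that $F(f)$ is an equivalence of underlying spectra.
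\end{proof}

\section{Counterexamples to the original statement}

\subsection{The norm functor}\label{secnorm}

Let $G\neq1$. For a pointed simplicial set $X$ without action, let $G$ act on $X^{\wedge G}=\bigwedge_{g\in G}X$ by permuting the factors. Then $N(X)=\Sigma^\infty_G(\EP\wedge|X^{\wedge G}|)$ is a functor to $\Sp^\Sigma_G$ which is enriched in pointed spaces. We extend it to objects with an action by acting diagonally. A weak $H$-equivalence realizes to an $H$-homotopy equivalence, and the construction preserves these. So $N$ is a homotopy functor in the sense of \cite[1.2.1]{Dotto}.

For $X$ in $\GS_\ast$, the action on $X^{\wedge G}$ is $(g\cdot x)_h=gx_{g^{-1}h}$. The map $x\mapsto(hx)_{h\in G}$ is a natural isomorphism
\begin{equation}\label{diagonal}
X\cong(X^{\wedge G})^G
\end{equation}
from the \emph{underlying} simplicial set of $X$.

\begin{proof}[Proof of Theorem A]
For $X$ in $\GS_B$, the spectrum $\widetilde N_B(X)$ is equivalent to the cofiber of $N(s)$. Thus (S4) and \eqref{diagonal} give
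\begin{equation}\label{normgroups}
\pi^G_\ast\widetilde N_B(X)\cong\pi^s_\ast(X/B),\qquad\qquad\pi^H_\ast\widetilde N_B(X)=0\quad\text{for }H\neq G.
\end{equation}
Let $k=\conn p$ be the connectivity of the underlying map of $p$. Then $s$ is $(k-1)$-connected, so $\pi^s_d(X/B)=0$ for $d<k$. Note also that $(X\wedge_BZ)/B\cong(X/B)\wedge Z$. We check the conditions of Definition \ref{defhyp} and compute the differential.

\emph{Cubical estimates.} Let $\chi$ be a strongly cocartesian cube of dimension at least $2$. The total homotopy cofiber of $N(\chi)$ is $\Sigma^\infty_G(\EP\wedge Y)$, where $Y$ is the total homotopy cofiber of $|\chi^{\wedge G}|$. By \eqref{diagonal}, the space $Y^G$ is the total homotopy cofiber of $|\chi|$, which is contractible. By (S4), the cube $N(\chi)$ is homotopy cocartesian, hence homotopy cartesian. The estimates hold for every $\rho$ and $q$.

\emph{Relative additivity.} Consider $\omega\colon\widetilde N_B(X\wedge_BJ_+)\to\prod_J\widetilde N_B(X)$. By \eqref{normgroups} and (S2), the homotopy groups of both sides vanish at proper subgroups. At $G$ they are, respectively,
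\[\bigoplus_J\pi^s_\ast(X/B)\qquad\text{and}\qquad\prod_{J^G}\pi^s_\ast(X/B).\]
Both vanish below degree $k$, so $\omega$ is $(k-1)$-connected at $G$. Since the trivial group is a proper subgroup of $G$, the number $\vartheta(G)$ of \eqref{additive} is at most $k-v_B(G)$. The condition therefore holds with $v_B=1$ and any $\kappa_B$. Together with the previous paragraph, this proves hypotheses 1) and 3) of $(\ast)$.

\emph{Connectivity.} By \eqref{normgroups} for $B=\ast$, hypothesis 2) holds with $\lambda=-1$.

\emph{The differential.} The underlying space of $S^{mV}$ is a sphere of dimension $m|G|$. By \eqref{normgroups}, the spectrum $\widetilde N_B(X\wedge_BS^{mV})$ is $m|G|$-connective at $G$, and $\infty$-connective at proper subgroups. By (S3), the spectrum $\Omega^{mV}\widetilde N_B(X\wedge_BS^{mV})$ is $m(|G|-1)$-connective. As $|G|>1$, we conclude that $D_BN(X)\simeq\ast$ for all $B$ and $X$. This includes hypothesis 4).

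On the other hand, $N(\ast)=\ast$ and $\pi_j^GN(S^j)\cong\pi_j^s(S^j)\cong\mathbb Z$ for every $j\geq0$. For large $j$ the split surjection $S^j\to\ast$, with trivial action, is $(\rho+1)$-connected. So the conclusion of $(\ast)$ fails, as does its consequence \cite[2.3.4]{Dotto}.
\end{proof}

\begin{rem}
For $B=\ast$, $X=S^j$ and $J=G$, the source of $\omega$ has $\pi^G_j\cong\mathbb Z^{|G|}$ and the target is contractible. So $\omega$ is exactly $j$-connected, and $N$ is not strongly additive, as Theorem B predicts.
\end{rem}

\begin{rem}
The error in \cite{Dotto} lies in the proof of Proposition 2.2.7. There the connectivity of $S^{n|G/K|}/S^{n|G/H|}$, for $K\lneqq H$, is taken to be $n|G/K|-1$. But for $a>b$ the inclusion $S^b\subset S^a$ is null-homotopic, and $S^a/S^b\simeq S^a\vee S^{b+1}$. The quotient is therefore only $n|G/H|$-connected. After looping $n|G/H|$ times, the resulting bound does not grow with $n$. The estimate drawn from that proof in \cite[2.2.8]{Dotto}, which drives the induction over subgroups, would make $N(S^j)\to D_\ast N(S^j)$ an equivalence for large $j$.
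\end{rem}

\subsection{Derivatives away from the base point}

The last sentence of Theorem B needs the restriction to $G$-connected objects, even for the trivial group.

\begin{ex}\label{exbase}
Let $G=1$ and $\rho=0$. Define $M(X)=\Sigma^\infty|X/X_0|$, where $X_0$ is the component of the base point. Pointed maps and pointed homotopies preserve this component, so $M$ is a homotopy functor.

A strongly cocartesian cube with $1$-connected initial maps is a disjoint union of strongly cocartesian cubes of connected spaces. If its dimension is at least $2$, it is therefore sent by $M$ to a homotopy cartesian cube. If $p\colon X\to B$ is $1$-connected, then $\widetilde M_B(X\wedge_BJ_+)\simeq\bigvee_J\widetilde M_B(X)$ and $\omega$ is an equivalence. Moreover $M(X)=\ast$ for connected $X$, and $M(B\vee S^m)=M(B)$ for $m\geq1$. Thus $M$ satisfies the four hypotheses of $(\ast)$, and it is strongly additive at every $B$.

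Nevertheless, for $k\geq1$ it sends the $k$-connected split surjection $S^k_+\to S^0$ to $\Sigma^\infty S^k_+\to\Sigma^\infty S^0$, which is not an equivalence. The cell induction of \cite[2.3.5]{Dotto} treats every cell as if it lay over the base point of $B$, whereas Lemma \ref{cells} keeps track of the component over which it lies.
\end{ex}

\end{document}
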